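\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Prescribed Tate--Shafarevich groups]{Abelian varieties with prescribed Tate--Shafarevich group over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
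\begin{document}

\begin{abstract}
Given a global function field $F$ and a finite abelian group $\Gamma$, we construct abelian varieties over $F$ whose full Tate--Shafarevich group is isomorphic to $\Gamma$. There is no restriction on the characteristic or on the order of $\Gamma$. This answers the function field version of a question of Stein on the possible structures of this group.

The varieties are built from cyclic twists of constant ordinary abelian varieties. A suitable Weil polynomial reduces the Tate--Shafarevich group to the Galois cohomology of two lattices, which we compute by class field theory. We also realize every group $\Gamma\times\Gamma$ with a principally polarized variety.
\end{abstract}
\maketitle

\section{Introduction}

The Tate--Shafarevich group
\[\Sh(A/F)=\Ker\Big(H^1(F,A)\rightarrow\prod_v H^1(F_v,A)\Big)\]
of an abelian variety $A$ over a global field $F$ classifies the torsors under $A$ that have points over every completion. It is conjectured to be finite. When it is finite and $A$ is an elliptic curve, the Cassels--Tate pairing forces it to have the shape $\Gamma\times\Gamma$. For principally polarized varieties, Poonen and Stoll \cite{PS} showed that exactly one more shape can appear, namely $\Gamma\times\Gamma\times\ZZ/2\ZZ$.

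Stein \cite[\S1]{Stein}, working over number fields, asked which group structures are possible for an arbitrary abelian variety. He gave the first examples whose order is neither a square nor twice a square. Konstantinou \cite{Kon} later proved that every squarefree positive integer is the order of a finite Tate--Shafarevich group over $\QQ$ up to a square factor, which is not controlled. Other results give lower bounds. Flynn and Shnidman \cite{FS} made the $\ell$-torsion arbitrarily large over $\QQ$ for each prime $\ell$. Over a global function field of odd characteristic $p$, Biswas and Creutz \cite{BC} recently showed that every finite abelian group of order prime to $p$ is a subgroup of the Tate--Shafarevich group of an elliptic curve.

These results do not prescribe the group itself. To do so one has to control its structure at the primes dividing $|\Gamma|$, and also make it vanish at all other primes, including the characteristic. In this article we do this over every global function field.

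\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
Let $F$ be a global function field and let $\Gamma$ be a finite abelian group. There are abelian varieties $A$ over $F$, of arbitrarily large dimension, such that
\[\Sh(A/F)\cong\Gamma.\]
They can be chosen isotrivial and ordinary, with $A(F)$ finite.
\end{theorem}

In particular, every positive integer is the order of a Tate--Shafarevich group over $F$. The result is unconditional. We also show that every group of the first shape allowed by Poonen and Stoll occurs.

\begin{theorem}\label{thm:pp}
For $F$ and $\Gamma$ as above, there are principally polarized abelian varieties $A$ over $F$, of arbitrarily large dimension, with $\Sh(A/F)\cong\Gamma\times\Gamma$.
\end{theorem}

It is enough to treat $\Gamma=\ZZ/\ell^e\ZZ$ with $\ell$ prime. As in \cite{Stein}, we twist a power of an abelian variety by the character lattice of the norm one torus of a cyclic extension $F'/F$. As in \cite{BC}, the variety being twisted is constant, so that Milne's theory \cite{Milne68} applies. Here, however, the extension is chosen first and the constant variety is adapted to it.

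We construct $F'$ in \S\ref{sec:ext}. In \S\ref{sec:lat} we find two lattices in the same $\ell$-adic representation whose groups of locally trivial classes are $0$ and $\ZZ/\ell^e\ZZ$. In \S\ref{sec:weil} we build a Weil polynomial having the required $\ell$-adic roots, and whose other roots contribute nothing at any prime. Finally, in \S\ref{sec:sha}, an isogeny places one lattice in the Tate module of the variety and the other in the Tate module of its dual. This asymmetry is what allows a cyclic group. Theorem \ref{thm:pp} is proved in \S\ref{sec:pp} by using the same lattice on both sides.

\section{Preliminaries}

\subsection{Notation and first reductions}\label{sec:red}

Let $k=\mathbb{F}_q$ be the field of constants of $F$ and let $p$ be its characteristic. We write $\GG_K$ for the absolute Galois group of a field $K$, and $d_v$ for the degree of a place $v$ of $F$. Let $\deg:\GG_F\rightarrow\GG_k=\widehat{\ZZ}$ be the natural map, where the arithmetic Frobenius corresponds to $1$. For a discrete $\GG_F$-module $W$ we put
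\[\Sh^1(W)=\Ker\Big(H^1(F,W)\rightarrow\prod_vH^1(F_v,W)\Big).\]

The Tate--Shafarevich group commutes with products. By Shapiro's Lemma, it is unchanged by Weil restriction along a finite separable extension. Both operations preserve isotriviality, ordinarity, finiteness of the Mordell--Weil group and the existence of a principal polarization. We may therefore assume that $\Gamma=\ZZ/\ell^e\ZZ$ with $\ell$ prime and $e\geq0$, and we may enlarge the field of constants. From now on we put
\[n=\ell^{e+1},\qquad\text{and we assume that}\quad \ell=p\quad\text{or}\quad q\equiv1\pmod{n^2}.\]
Let $\kappa:\GG_F\rightarrow\ZZ/n\ZZ$ be the reduction of $\deg$. Let $G=\langle g\rangle$ be cyclic of order $n$, and let
\[\Lambda=\ZZ[G]/(1+g+\cdots+g^{n-1}).\]
The map $g-1$ is injective on $\Lambda$, with cokernel $\ZZ/n\ZZ$.

\subsection{Constant abelian varieties and their twists}

For an abelian variety over $k$, we denote by $\pi$ the $q$-power Frobenius endomorphism and by $V=q/\pi$ the Verschiebung. Duality exchanges $\pi$ and $V$. In dimension $d$, the characteristic polynomial of $\pi$ is $x^dh(x+q/x)$ for a monic $h\in\ZZ[y]$, called the \emph{real Weil polynomial}. We have $h(\pi+V)=0$, and the roots of $h$ lie in $I=[-2\sqrt q,2\sqrt q]$. We will use the following results.

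\begin{itemize}
\item[(A)] A monic $h\in\ZZ[y]$ with all roots in $I$ and with $p\nmid h(0)$ is the real Weil polynomial of an ordinary abelian variety over $k$. This is the ordinary case of the Honda--Tate theorem, see \cite[\S3]{Howe}.
\item[(B)] A constant abelian variety over a global function field has finite Tate--Shafarevich group \cite{Milne68}.
\item[(C)] If $\Sh(A/F)$ and $\Sh(A^\vee/F)$ are finite, then the Cassels--Tate pairing between them is perfect, including on the $p$-primary parts. The adjoint of $u\in\End(A)$ is $u^\vee$. See \cite[I.6 and III.9]{ADT} and \cite{GA}.
\item[(D)] Let $C$ be a smooth projective geometrically connected curve over $k$ with Jacobian $J$. For every prime $r$, including $r=p$, the maximal abelian pro-$r$ quotient of $\pi_1(C_{\bar k})$ is isomorphic to $T_rJ=\varprojlim J(\bar k)[r^j]$ as a $\GG_k$-module, see \cite{KL}.
\end{itemize}

A \emph{$G$-variety} will be an abelian variety $Y$ over $k$ on which $G$ acts by automorphisms. Given a character $\chi:\GG_F\rightarrow\ZZ/n\ZZ$, the twist $Y^\chi$ is the form of $Y_F$ on whose points $\sigma\in\GG_F$ acts by $g^{\chi(\sigma)}\sigma$. We define $D^\chi$ in the same way for any module $D$ over $G\times\GG_k$. Endomorphisms of $Y$ commuting with $G$, such as $\pi$ and $V$, act on $Y^\chi$. Letting $g$ act on $Y^\vee$ by $(g^\vee)^{-1}$, we have $(Y^\chi)^\vee=(Y^\vee)^\chi$. A $G$-invariant principal polarization of $Y$ gives a principal polarization of $Y^\chi$.

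\section{Construction of the cyclic extension}\label{sec:ext}

\subsection{Generalities on the local conditions}

Let $S$ be a finite set of places, and let $\mathcal{H}_S$ be the group of characters $\GG_F\rightarrow\ZZ/n\ZZ$ unramified outside $S$. We write $\theta_v$ for the restriction of $\theta$ to $\GG_{F_v}$. For $\chi\in\mathcal{H}_S$ define
\begin{align*}
\Sigma_0&=\{\theta\in\mathcal{H}_S:\theta_v\in\langle\chi_v\rangle\text{ for all }v\in S\},\\
\Sigma_1&=\{\theta\in\mathcal{H}_S:\theta_v\in\langle\chi_v,\kappa_v\rangle\text{ for all }v\in S\}.
\end{align*}
This section is devoted to the following statement.

\begin{proposition}\label{prop:chi}
There are a nonempty finite set $S$ and $\chi\in\mathcal{H}_S$ such that
\begin{itemize}
\item[(a)] $\chi$ maps the inertia group of every $v\in S$ onto $\ZZ/n\ZZ$;
\item[(b)] $\Sigma_0=\langle\chi\rangle$;
\item[(c)] $\Sigma_1/\langle\chi,\kappa\rangle\cong\ZZ/\ell^e\ZZ$.
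\end{itemize}
\end{proposition}

Let $\OO_S$ denote the ring of $S$-integers.

\begin{lemma}\label{lem:S0}
There is a finite set of places $S_0$ with $\Pic(\OO_{S_0})=0$, containing two distinct places $v_1,v_2$, such that modulo $n$ we have $d_{v_1}\equiv1$, $d_{v_2}\equiv\ell$, and $d_v\equiv0$ for all other $v\in S_0$.
\end{lemma}
\begin{proof}
Choose $v_1$ and $v_2$ by the Chebotarev density theorem. The quotient of the divisor class group of $F$ by $nv_1$ is finite, and each of its classes contains infinitely many places. Add one new place in each class of degree $0$ modulo $n$. Every divisor differs from a multiple of $v_1$ by a divisor of degree $0$ modulo $n$, so the resulting set generates the divisor class group.
\end{proof}

\begin{example}
For $F=k(t)$, one can take for $S_0$ the place at infinity together with one place of degree $\ell$.
\end{example}

Let $S\supset S_0$. Since $\Pic(\OO_S)=0$, class field theory identifies $\mathcal{H}_S$ with the group of families of continuous homomorphisms $\theta_v:F_v^\times\rightarrow\ZZ/n\ZZ$, for $v\in S$, whose sum vanishes on $\OO_S^\times$. Under this identification $\kappa_v=d_v\ord_v$.

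Assume that $\chi$ satisfies (a), which means that each $\chi_v$ is surjective on the local units. Define
\[\Phi:(\ZZ/n\ZZ)^S\rightarrow\Hom(\OO_S^\times,\ZZ/n\ZZ),\qquad(c_v)\mapsto\sum_{v\in S}c_v\chi_v.\]
Then $\Sigma_0\cong\Ker(\Phi)$, so (b) says that $\Ker(\Phi)$ is the diagonal. For $\theta\in\Sigma_1$ we can write uniquely $\theta_v=c_v\chi_v+a_v\ord_v$, with $a_v\in d_v(\ZZ/n\ZZ)$. The map $\theta\mapsto(a_v)$ gives an isomorphism
\begin{equation}\label{eq:omega}
\Sigma_1/\Sigma_0\cong\Omega:=\Big\{(a_v)\in\bigoplus_{v\in S}d_v(\ZZ/n\ZZ):\sum_{v\in S}a_v\ord_v\in\mathrm{Im}(\Phi)\Big\},
\end{equation}
which sends $\kappa$ to $(d_v)$. In each of the two cases below we construct $\chi$ satisfying (a), (b) and
\begin{itemize}
\item[(c$'$)] the map $(a_v)\mapsto(a_{v_1},a_{v_2})$ is an isomorphism $\Omega\rightarrow\ZZ/n\ZZ\times\ell\ZZ/n\ZZ$.
\end{itemize}
This suffices, since the quotient of the latter group by $(1,\ell)$ is isomorphic to $\ell\ZZ/n\ZZ\cong\ZZ/\ell^e\ZZ$.

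\subsection{The case $\ell=p$}

Take $S=S_0$. Choose $S$-units $\eta_v$, indexed by $v\in S\setminus\{v_1\}$, which form a basis of $\OO_S^\times/k^\times$.

Let $w\in S$. An element of $F$ that is a $p$-th power in $F_w$ is a $p$-th power in $F$. Hence the $\eta_v$ are independent in $F_w^\times/F_w^{\times p}$. The local units span an infinite-dimensional subspace of this space, so we can choose a local unit $u_w$ independent of the $\eta_v$. The group $F_w^\times/F_w^{\times n}$ is a product of copies of $\ZZ/n\ZZ$. Therefore a continuous homomorphism $\chi_w:F_w^\times\rightarrow\ZZ/n\ZZ$ can be given arbitrary values on $u_w$ and the $\eta_v$. We require
\[\chi_w(u_w)=1,\qquad\chi_w(\eta_v)=\begin{cases}1&\text{if }w=v,\\-1&\text{if }w=v_1,\\0&\text{otherwise.}\end{cases}\]

The sum of the $\chi_w$ vanishes on each $\eta_v$, and on $k^\times$, whose order is prime to $p$. We obtain $\chi\in\mathcal{H}_S$ satisfying (a). The map $\Phi$ is surjective and its kernel is the diagonal, which proves (b). Moreover $\Omega=\bigoplus_vd_v(\ZZ/n\ZZ)$, so (c$'$) follows from Lemma \ref{lem:S0}.

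\subsection{The case $\ell\neq p$}

Now $k$ contains the $n$-th roots of unity, which we identify with $\ZZ/n\ZZ$, and $-1$ is an $n$-th power in $k$. The next lemma lowers a Selmer group by changing one local condition at a time, a standard method used for instance in \cite{MR}.

\begin{lemma}\label{lem:unif}
There are uniformizers $\varpi_v\in F_v$, for $v\in S_0$, with the following property. If $x\in\OO_{S_0}^\times$ lies in $\varpi_v^{\ZZ}F_v^{\times\ell}$ for all $v\in S_0$, then $x\in F^{\times\ell}$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the finite group of such $x$ modulo $\ell$-th powers, and choose the uniformizers so that $|\Delta|$ is minimal. Suppose that $x\in\Delta$ is nontrivial. The extension $F(x^{1/\ell})$ is unramified outside $S_0$. Since $\Pic(\OO_{S_0})=0$, it cannot split at every place of $S_0$. Thus $x\notin F_w^{\times\ell}$ for some $w\in S_0$.

Replace $\varpi_w$ by $u\varpi_w$, where $u$ is a local unit that is not an $\ell$-th power. Let $\Delta'$ be the new group, and let $x'\in\Delta'$. The $\ell$-th Hilbert symbol $(x,x')_v$ is trivial for $v\notin S_0$. It is also trivial for $v\in S_0\setminus\{w\}$, because $(\varpi_v,\varpi_v)_v=(\varpi_v,-1)_v=1$. The product formula gives $(x,x')_w=1$. Since $(\varpi_w,u\varpi_w)_w\neq1$, this forces $x'\in F_w^{\times\ell}$. Hence $\Delta'\subset\Delta$ and $x\notin\Delta'$, contradicting minimality.
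\end{proof}

Consider the finite abelian extension of $F$ whose Galois group is
\[\Big(\prod_{v\in S_0}F_v^\times/F_v^{\times n}\Big)\Big/\OO_{S_0}^\times.\]
A place outside $S_0$ is a principal prime ideal of $\OO_{S_0}$, and its Frobenius is the inverse of the class of a generator. By Chebotarev, there is a place $v_3\notin S_0$ with a generator $f$ such that $f\in\varpi_vF_v^{\times n}$ for all $v\in S_0$.

Let $S=S_0\cup\{v_3\}$, and let $\chi$ be the Kummer character of $f^{1/n}$. Since $f$ is an $S$-unit with $\ord_v(f)\equiv1\pmod n$ for all $v\in S$, we have $\chi\in\mathcal{H}_S$ and (a) holds. As the divisor of $f$ has degree zero,
\begin{equation}\label{eq:v3}
d_{v_3}\equiv-1-\ell\pmod n.
\end{equation}

Suppose that (b) fails. Subtracting a multiple of $\chi$ from an element of $\Sigma_0\setminus\langle\chi\rangle$ and then taking a multiple, we find $\theta\in\Sigma_0$ of order $\ell$ with $\theta_{v_3}=0$. It is unramified outside $S_0$ and $\Pic(\OO_{S_0})=0$, so it is the Kummer character of $x^{1/\ell}$ for some $x\in\OO_{S_0}^\times$. For $v\in S_0$, the character $\theta_v$ is a multiple of $(n/\ell)\chi_v$, which means that $x\in\varpi_v^{\ZZ}F_v^{\times\ell}$. Lemma \ref{lem:unif} gives $\theta=0$, a contradiction.

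By (b), the image of $\Phi$ has order $n^{|S|-1}$. Its elements vanish on $f$, because the $n$-th Hilbert symbols $(f,f)_v=(f,-1)_v$ are trivial. On the other hand, $\OO_S^\times/\OO_S^{\times n}$ is free of rank $|S|$ over $\ZZ/n\ZZ$, and $f$ has order $n$ in it. Hence $\mathrm{Im}(\Phi)$ is exactly the annihilator of $f$. The condition in (\ref{eq:omega}) thus becomes $\sum_va_v=0$. By (\ref{eq:v3}), $d_{v_3}$ is invertible modulo $n$, so (c$'$) holds. This finishes the proof of Proposition \ref{prop:chi}.

\medskip
We fix $S$ and $\chi$ for the rest of the article. Let $F'/F$ be the cyclic extension cut out by $\chi$. By (a), its field of constants is $k$. Let $C'$ be the corresponding curve, $J'$ its Jacobian, and $h_{J'}$ the real Weil polynomial of $J'$.

\section{Computation of the cohomology of two lattices}\label{sec:lat}

Let $T$ be a $\ZZ_\ell[G]$-lattice with a commuting automorphism $\varphi$, which we regard as the action of the Frobenius of $k$. We put $W(T)=(T\otimes\QQ_\ell/\ZZ_\ell)^\chi$.

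Let $\alpha,\beta$ be distinct elements of $1+n^2\ZZ_\ell$, neither of which is a root of unity. Let $U_\alpha$ be $\ZZ_\ell$ with $\varphi=\alpha$. Let $U_{\alpha,\beta}=\ZZ_\ell u_1\oplus\ZZ_\ell u_2$, with
\[\varphi(u_1)=\alpha u_1,\qquad\varphi(u_2)=u_1+\beta u_2.\]
Since $\alpha\neq\beta$, the lattices $U_{\alpha,\beta}$ and $U_\alpha\oplus U_\beta$ become isomorphic over $\QQ_\ell$. We write $W_\alpha=W(\Lambda\otimes U_\alpha)$ and $W_{\alpha,\beta}=W(\Lambda\otimes U_{\alpha,\beta})$.

\subsection{The split lattice}

Let $M\cong\ZZ/n\ZZ$ be the kernel of $g-1$ on $\Lambda\otimes\QQ_\ell/\ZZ_\ell$. We have an exact sequence
\begin{equation}\label{ses:M}
0\rightarrow M\rightarrow W_\alpha\xrightarrow{\,g-1\,}W_\alpha\rightarrow0,
\end{equation}
and $\GG_F$ acts trivially on $M$. For $K=F$ or $K=F_v$, this gives a map
\[j_K:\Hom(\GG_K,\ZZ/n\ZZ)\rightarrow H^1(K,W_\alpha)\]
whose image is the kernel of $g-1$.

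\begin{lemma}\label{lem:local}
If $K=F$, or $K=F_v$ with $v\in S$, then $H^0(K,W_\alpha)=M$ and $\Ker(j_K)$ is generated by the restriction of $\chi$. If $K=F_v$ with $v\notin S$, then $H^1(K,W_\alpha)$ has no nonzero unramified class, and $\Ker(j_K)$ is the group of unramified characters.
\end{lemma}
\begin{proof}
In the first case, some element of inertia acts as $g$, by Proposition \ref{prop:chi}(a). Hence $H^0(K,W_\alpha)=M$. Let $m\in M$ and write $m=(g-1)w$. The kernel of $(g-1)^2$ has order $n^2$, so $\alpha w=w$. Therefore
\[\sigma w-w=(g^{\chi(\sigma)}-1)w=\chi(\sigma)m,\]
which computes the connecting map of (\ref{ses:M}).

In the second case, $W_\alpha$ is unramified and Frobenius acts by $g^c\alpha^{d_v}$ for some $c$. This operator does not have the eigenvalue $1$ on $\Lambda\otimes\QQ_\ell$. So $g^c\alpha^{d_v}-1$ is surjective on $W_\alpha$, and the unramified cohomology vanishes. Finally, a character with values in $M$ is unramified if and only if its image under $j_K$ is.
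\end{proof}

\begin{proposition}\label{prop:split}
We have $\Sh^1(W_\alpha)=0$.
\end{proposition}
\begin{proof}
This group is $\ell$-primary torsion and $(g-1)^n\in\ell\ZZ[G]$. If it is nonzero, it therefore contains a nonzero element $\xi$ killed by $g-1$. Write $\xi=j_F(\theta)$. By Lemma \ref{lem:local}, the local triviality of $\xi$ means that $\theta\in\Sigma_0$. But $\Sigma_0=\langle\chi\rangle=\Ker(j_F)$, so $\xi=0$.
\end{proof}

\subsection{The nonsplit lattice}

\begin{proposition}\label{prop:nonsplit}
We have $\Sh^1(W_{\alpha,\beta})\cong\ZZ/\ell^e\ZZ$.
\end{proposition}
\begin{proof}
Consider the exact sequence
\[0\rightarrow W_\alpha\rightarrow W_{\alpha,\beta}\rightarrow W_\beta\rightarrow0,\]
and let $Z_K$ be the kernel of $H^1(K,W_\alpha)\rightarrow H^1(K,W_{\alpha,\beta})$.

Suppose that $K=F$, or $K=F_v$ with $v\in S$. Then $H^0(K,W_\beta)=M$. Since $\alpha\equiv\beta\equiv1\pmod n$, for $m\in M$ we have
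\[\sigma(m\otimes u_2)-m\otimes u_2=\kappa(\sigma)\,m\otimes u_1.\]
Thus $Z_K$ is generated by $j_K(\kappa)$. If $K=F_v$ with $v\notin S$, the three modules are unramified. Then $Z_K$ consists of unramified classes, and $Z_K=0$ by Lemma \ref{lem:local}.

By Proposition \ref{prop:split} applied to $\beta$, every class in $\Sh^1(W_{\alpha,\beta})$ comes from $H^1(F,W_\alpha)$. Hence
\[\Sh^1(W_{\alpha,\beta})\cong Z/Z_F,\qquad Z=\{\xi\in H^1(F,W_\alpha):\xi_v\in Z_{F_v}\text{ for all }v\}.\]
Each $Z_{F_v}$ is killed by $g-1$. So for $\xi\in Z$ we have $(g-1)\xi\in\Sh^1(W_\alpha)=0$, and $\xi$ lies in the image of $j_F$. By Lemma \ref{lem:local}, we have $j_F(\theta)\in Z$ if and only if $\theta\in\Sigma_1$. It follows that $Z/Z_F\cong\Sigma_1/\langle\chi,\kappa\rangle$, and we conclude by Proposition \ref{prop:chi}(c).
\end{proof}

\section{Construction of the Weil polynomial}\label{sec:weil}

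We need an abelian variety over $k$ with several Frobenius eigenvalues $\ell$-adically close to $1$, and with no other congruence to $J'$. We obtain its real Weil polynomial by perturbing a multiple of a Chebyshev polynomial. Such perturbations go back to Robinson, and are used for Weil polynomials in \cite{HZ} and \cite{BCLPS}.

\begin{lemma}\label{lem:poly}
Let $R\in\ZZ[y]$ be monic and squarefree, of positive even degree, with all roots in $I$. Let $c\geq1$. There are an integer $m\geq2$ and monic polynomials $h\in\ZZ[y]$ of arbitrarily large degree such that
\begin{itemize}
\item[(i)] $h$ and $R$ are coprime modulo every prime $r\neq\ell$;
\item[(ii)] $h=h_0\prod_{i=1}^m(y-b_i)$ in $\ZZ_\ell[y]$, where $b_i\equiv q+1\pmod{\ell^c}$ and $h_0$ is coprime to $(y-q-1)R$ modulo $\ell$;
\item[(iii)] the roots of $h$ are distinct and lie in the interior of $I$.
\end{itemize}
\end{lemma}
\begin{proof}
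\emph{Step 1: the residue modulo $R$.} The ring $\OO=\ZZ[y]/(R)$ is an order in a product of totally real fields, so $\Pic(\OO)$ is finite. Put $m=2|\Pic(\OO)|$ and $\OO_\ell=\OO\otimes\ZZ_\ell$. Since $q+1\notin I$, the element $y-q-1$ is not a zero divisor in $\OO$. Let $\mathfrak{a}$ be the invertible ideal of $\ell$-power index with $\mathfrak{a}\OO_\ell=(y-q-1)\OO_\ell$. Then $\mathfrak{a}^m$ is generated by the square of an element that is not a zero divisor. Lift this square to $\rho\in\ZZ[y]$. It is positive at every root of $R$, and coprime to $R$ modulo every prime $r\neq\ell$.

Choose distinct integers $a_1,\dots,a_m$ congruent to $q+1$ modulo $\ell^c$, and so close to $q+1$ in $\ZZ_\ell$ that $(y-a_i)\OO_\ell=\mathfrak{a}\OO_\ell$. Put $P=\prod_i(y-a_i)$. As $P$ and $\rho$ generate the same ideal of $\OO_\ell$, we can write
\[Pw=\rho+RQ,\qquad w,Q\in\ZZ_\ell[y],\]
with $w$ coprime to $R$ modulo $\ell$. If $\ell$ divides $w(q+1)$, then it does not divide $R(q+1)$, and we replace $(w,Q)$ by $(w+R,Q+P)$. Thus $w$ is coprime to $(y-q-1)R$ modulo $\ell$.

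\emph{Step 2: definition of $h$.} Let $c_0=\max_i\ord_\ell P'(a_i)$, and fix an integer $u>2c_0+c$. Let $C_N\in\ZZ[y]$ be the monic polynomial of degree $N$ with
\[C_N(2\sqrt q\cos t)=2q^{N/2}\cos Nt.\]
Choose $Q_N\in\ZZ[y]$ of degree at most $m$, with coefficients in $[0,\ell^u)$, such that $C_N+Q_N\equiv Q$ modulo the ideal $(\ell^u,(y-q-1)P)$. Put
\[h=RC_N+(\rho+RQ_N).\]
For large $N$ this polynomial is monic of degree $N+\deg R$. It is congruent to $\rho$ modulo $R$, which gives (i).

By construction $h\equiv Pw_N\pmod{\ell^u}$, for some $w_N\in\ZZ_\ell[y]$ congruent to $w$ modulo $(y-q-1)R$. Hence $\ord_\ell h(a_i)\geq u$ and $\ord_\ell h'(a_i)\leq c_0$. By Hensel's Lemma, $h$ has roots $b_i\equiv a_i\pmod{\ell^{u-c_0}}$ in $\ZZ_\ell$. They are distinct, since $\ord_\ell(a_i-a_j)\leq c_0<u-c_0$ for $i\neq j$. The quotient $h_0=h/\prod_i(y-b_i)$ is congruent to $w_N$ modulo $\ell$, which gives (ii).

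\emph{Step 3: the real roots.} Write the roots of $R$ as $2\sqrt q\cos t_j$ with $t_j\in[0,\pi]$. By Dirichlet's approximation theorem, there are infinitely many even $N$ with $|\cos Nt_j|\geq1/2$ for all $j$. Take such an $N$, and take it large. Then $RC_N$ has $N+\deg R$ distinct roots in $I$, and their angles are at least $\pi/(6N)$ apart.

Let $t$ be the midpoint of two consecutive angles. Then $|\cos Nt|\geq\sin(\pi/12)$, and
\[|\cos t-\cos t_j|\geq2\sin^2\Big(\frac{t-t_j}{2}\Big)\geq2\sin^2\Big(\frac{\pi}{24N}\Big).\]
So at the corresponding point of $I$ we have $|RC_N|\gg q^{N/2}N^{-2\deg R}$. The term $\rho+RQ_N$ is bounded on $I$ independently of $N$. Thus $h$ has the sign of $RC_N$ at these $\deg h-1$ points. These signs alternate, and the first and last are negative because $RC_N$ is monic of even degree.

Finally, $h$ is positive at both endpoints of $I$. Indeed, at an endpoint that is a root of $R$ we have $h=\rho>0$. At any other endpoint $R$ is positive and $C_N=2q^{N/2}$. We have found $\deg h$ sign changes, which proves (iii).
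\end{proof}

Let $R$ be the product of the distinct irreducible factors of $y\,h_{J'}(y)$. If its degree is odd, multiply it by the minimal polynomial of $2\cos(2\pi/r)$ for a large prime $r\equiv3\pmod4$. We apply Lemma \ref{lem:poly} with $c>2\ord_\ell(q-1)+2\ord_\ell(n)$. By Hensel's Lemma, each $x^2-b_ix+q$ then has a root $\alpha_i\in1+n^2\ZZ_\ell$.

Since $y$ divides $R$, we have $p\nmid h(0)$, by (i) if $\ell\neq p$ and by (ii) if $\ell=p$. By (A), there is an ordinary abelian variety $B$ over $k$ with real Weil polynomial $h$. By (iii), its Frobenius eigenvalues are distinct. They include
\[\alpha_1,\dots,\alpha_m,\qquad q/\alpha_1,\dots,q/\alpha_m.\]
Being Weil numbers of weight one, they are not roots of unity.

\begin{rem}
The class of $\mathfrak{a}$ in $\Pic(\OO)$ is the reason we do not prescribe $m$. The extra eigenvalues will do no harm, by Proposition \ref{prop:split}.
\end{rem}

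\section{Computation of the Tate--Shafarevich group}\label{sec:sha}

\subsection{Choice of a variety in the isogeny class}

Let $\Lambda\otimes B$ be the variety $B^{n-1}$, with $G$ acting through its matrices on $\Lambda$. Fix $s\geq1$, and let $Y$ be a $G$-variety that is equivariantly isogenous to $(\Lambda\otimes B)^s$. The same then holds for $Y^\vee$, because $\Lambda\otimes\QQ$ is self-dual. Up to isogeny, the $\ell$-divisible group of $Y$ is a product
\begin{equation}\label{eq:dec}
Y_+\times Y_-\times Y_0,
\end{equation}
whose factors are killed by $\prod_i(\pi-\alpha_i)$, by $\prod_i(\pi-q/\alpha_i)$ and by $h_0(\pi+V)$ respectively. By Lemma \ref{lem:poly}(ii), the factor $Y_0$ is always a direct summand of $Y[\ell^\infty]$. We say that $Y$ is \emph{decomposed} if $Y[\ell^\infty]$ is itself such a product.

If $Y$ is decomposed then so is $Y^\vee$, and $(Y^\vee)_+$ is the Cartier dual of $Y_-$. The group $Y_+$ is \'etale, even when $\ell=p$, because the $\alpha_i$ are units. Its Tate module $T_+(Y)$ is isomorphic to a lattice in
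\[E=\Big(\Lambda\otimes\bigoplus_{i=1}^mU_{\alpha_i}\Big)^{s}\otimes\QQ_\ell.\]

\begin{lemma}\label{lem:choice}
Let $T$ and $T'$ be lattices in $E$ that are stable under $G$ and $\varphi$. There is a decomposed $Y$ with $T_+(Y)\cong T$ and $T_+(Y^\vee)\cong T'$.
\end{lemma}
\begin{proof}
Let $\mathcal{T}$ and $\mathcal{T}'$ be the \'etale $\ell$-divisible groups over $k$ with Tate modules $T$ and $T'$, and let $Z=(\Lambda\otimes B)^s$. Then $Z_+$ is equivariantly isogenous to $\mathcal{T}$, and $(Z^\vee)_+$ to $\mathcal{T}'$. Hence there is an equivariant isogeny
\[Z[\ell^\infty]\rightarrow\mathcal{T}\times(\mathcal{T}')^\vee\times Z_0.\]
Its kernel is a finite $G$-stable subgroup scheme of $Z$, and we let $Y$ be the quotient.
\end{proof}

\subsection{Reduction to Galois modules}

Let $Y$ be decomposed and put $X=Y^\chi$. We abbreviate $\Sh(X/F)$ to $\Sh(X)$.

The group $Y(F')/Y(k)$ embeds in $\Hom_k(J',Y)$, which is zero since $h$ and $h_{J'}$ are coprime. Hence $X(F')=Y(F')$ is finite. The kernel of $\Sh(X)\rightarrow\Sh(Y/F')$ lies in the finite group $H^1(F'/F,X(F'))$, so $\Sh(X)$ is finite by (B). The same is true of $X^\vee$, and (C) applies.

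For a prime $r$, let $\nu_r$ be multiplication by $r$ if $r\neq p$, and let $\nu_p=V$. Since $Y$ is ordinary, $\nu_r$ is always an \'etale isogeny. The union of the kernels of its powers is $Y(\bar k)[r^\infty]$.

\begin{lemma}\label{lem:kummer}
For every prime $r$ there is an isomorphism, compatible with the endomorphisms of $X$,
\[\Sh(X)[\nu_r^\infty]\cong\Sh^1\big(Y(\bar k)[r^\infty]^\chi\big).\]
\end{lemma}
\begin{proof}
Write $\nu=\nu_r$, and let $K=F$ or $K=F_v$. The Kummer sequences of the powers of $\nu$ give
\[0\rightarrow\varinjlim_jX(K)/\nu^jX(K)\rightarrow H^1\big(K,Y(\bar k)[r^\infty]^\chi\big)\rightarrow H^1(K,X)[\nu^\infty]\rightarrow0,\]
where the transition maps are induced by $\nu$. It suffices to show that the sequence of groups $\nu^jX(K)$ is eventually constant, since the first term then vanishes.

For $K=F$ this holds because $X(F)$ is finite. For $K=F_v$, let $K'$ be a completion of $F'$ above $v$. Being \'etale, $\nu$ is bijective on the kernel of reduction in $Y(K')$. It commutes with the twisted action of $\mathrm{Gal}(K'/K)$, so it is also bijective on the invariants of this kernel. These invariants form a subgroup of finite index in $X(K)$, which is therefore contained in every $\nu^jX(K)$.
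\end{proof}

The next lemma is a localized form of Milne's description of the Tate--Shafarevich group of a constant variety, see \cite{Milne68} and \cite[\S2]{BC}.

\begin{lemma}\label{lem:vanish}
Let $D=Y(\bar k)[r^\infty]$ if $r\neq\ell$, and let $D=Y_0(\bar k)$ if $r=\ell$. Then $\Sh^1(D^\chi)=0$.
\end{lemma}
\begin{proof}
The kernel of the restriction $H^1(F,D^\chi)\rightarrow H^1(F',D)$ is $H^1(G,D^{\GG_k})$. If $r\neq\ell$, it vanishes because $G$ is an $\ell$-group. If $r=\ell$, then $\pi+V-q-1$ kills $D^{\GG_k}$ and is invertible on $D$ by Lemma \ref{lem:poly}(ii). So $D^{\GG_k}=0$, and the restriction is injective in both cases.

A locally trivial class over $F'$ is everywhere unramified, so it lies in $H^1(\pi_1(C'),D)$. The isogeny $\pi-1$ is surjective on $D$, which gives $H^1(k,D)=0$. By inflation-restriction and (D), the group $H^1(\pi_1(C'),D)$ embeds in $\Hom_{\GG_k}(T_rJ',D)$.

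Such a homomorphism commutes with $\pi$, which is invertible on both sides, and therefore with $V=q\pi^{-1}$. Now $h_{J'}(\pi+V)$ is zero on $T_rJ'$. It is invertible on $D$, by Lemma \ref{lem:poly}(i) if $r\neq\ell$ and by Lemma \ref{lem:poly}(ii) if $r=\ell$. Hence the homomorphism is zero.
\end{proof}

We write $\Gamma^*$ for the Pontryagin dual of a finite abelian group $\Gamma$.

\begin{theorem}\label{thm:formula}
Let $Y$ be decomposed and let $X=Y^\chi$. Then $X(F)$ is finite and
\[\Sh(X)\cong\Sh^1\big(W(T_+(Y))\big)\oplus\Sh^1\big(W(T_+(Y^\vee))\big)^*.\]
\end{theorem}
\begin{proof}
We have $\pi V=q$, and $\pi+V$ is invertible in $\End(X)\otimes\ZZ_p$ because $p\nmid h(0)$. Hence
\begin{equation}\label{eq:ppart}
\Sh(X)[p^\infty]=\Sh(X)[V^\infty]\oplus\Sh(X)[\pi^\infty],\qquad\Sh(X)[\pi^\infty]\cong\Sh(X^\vee)[V^\infty]^*,
\end{equation}
where the isomorphism comes from (C). Applying Lemmas \ref{lem:kummer} and \ref{lem:vanish} to $Y$ and $Y^\vee$, and using (\ref{eq:ppart}) if $r=p$, we get $\Sh(X)[r^\infty]=0$ for every prime $r\neq\ell$.

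Let $\varepsilon_+,\varepsilon_-,\varepsilon_0\in\QQ_\ell[\pi]$ be the idempotents defining (\ref{eq:dec}). They are endomorphisms of $Y[\ell^\infty]$, in which $\End(Y)\otimes\ZZ_\ell$ is a saturated subring. So they belong to $\End(Y)\otimes\ZZ_\ell$. They commute with $G$, and hence decompose the $\ell$-group $\Sh(X)$ into three summands.

The argument of the first paragraph shows that $\varepsilon_0\Sh(X)=0$. The summand $\varepsilon_+\Sh(X)$ is killed by a power of $\nu_\ell$. This is clear if $\ell\neq p$, and for $\ell=p$ it holds because $\pi$ is invertible on this summand. Lemma \ref{lem:kummer} then gives
\[\varepsilon_+\Sh(X)\cong\Sh^1\big(Y_+(\bar k)^\chi\big)=\Sh^1\big(W(T_+(Y))\big).\]
Finally, duality exchanges $\pi$ and $V$, so the adjoint of $\varepsilon_-$ is $\varepsilon_+$. By (C) we get $\varepsilon_-\Sh(X)\cong(\varepsilon_+\Sh(X^\vee))^*$, and we apply the last formula to $Y^\vee$.
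\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $s=1$, and consider the two lattices in $E$ given by
\begin{equation}\label{eq:TT}
T_1=\Lambda\otimes\Big(U_{\alpha_1,\alpha_2}\oplus\bigoplus_{i=3}^mU_{\alpha_i}\Big),\qquad T_0=\Lambda\otimes\bigoplus_{i=1}^mU_{\alpha_i}.
\end{equation}
By Propositions \ref{prop:split} and \ref{prop:nonsplit}, we have $\Sh^1(W(T_1))\cong\ZZ/\ell^e\ZZ$ and $\Sh^1(W(T_0))=0$. Lemma \ref{lem:choice} provides a decomposed $Y$ with $T_+(Y)\cong T_1$ and $T_+(Y^\vee)\cong T_0$. Theorem \ref{thm:formula} gives
\[\Sh(Y^\chi/F)\cong\ZZ/\ell^e\ZZ.\]
The variety $Y^\chi$ is isotrivial and ordinary, and has finitely many rational points. Its dimension $(n-1)\deg h$ can be made arbitrarily large. The theorem follows by \S\ref{sec:red}. \qed

\begin{rem}
For $\ell\neq p$, the order can be checked against the isogeny invariance of the Birch and Swinnerton-Dyer formula. Start with $T_0$ on both sides, so that $\Sh(X)=0$, and replace $T_+(Y)$ by $T_1$. The Tamagawa number at $v\in S$ is multiplied by $\gcd(d_v,n)/n$, for a total factor of $\ell/n^3$. Each of $|X(F)|$ and $|X^\vee(F)|$ is divided by $n$. So $|\Sh(X)|$ must be multiplied by $n/\ell=\ell^e$.
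\end{rem}

\section{Extensions of the results}

\subsection{Principally polarized varieties}\label{sec:pp}

\begin{lemma}\label{lem:pp}
Let $s=8$, and let $T\subset E$ be a lattice stable under $G$ and $\varphi$. There is a decomposed $Y$ with $T_+(Y)\cong T$ which has a $G$-invariant principal polarization.
\end{lemma}
\begin{proof}
Summing the $G$-translates of any polarization gives a $G$-invariant polarization $\lambda$ of $\Lambda\otimes B$. We use Zarhin's trick \cite{Zarhin}. Choose a $4\times4$ integer matrix $\iota$ such that $\iota^t\iota\equiv-1$ modulo an integer killing $\Ker(\lambda)$. The graph of $\iota$ on $\Ker(\lambda)^4$ is a maximal isotropic subgroup scheme of $\Ker(\lambda)^8$, and it is $G$-stable. The quotient $Z$ of $(\Lambda\otimes B)^8$ by this graph therefore has a $G$-invariant principal polarization $\mu$.

Since $\mu$ commutes with $\pi$, it identifies $Z_0$ with its Cartier dual. Up to isogeny, it identifies $Z_-$ with the Cartier dual of $Z_+$, and both $Z_+$ and $Z_-$ are isotropic. Let $\mathcal{T}$ be the \'etale $\ell$-divisible group with Tate module $T$. We obtain an equivariant quasi-isogeny
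\[Z[\ell^\infty]\rightarrow\mathcal{T}\times\mathcal{T}^\vee\times Z_0\]
which carries $\mu$ to the product of the standard alternating self-duality of $\mathcal{T}\times\mathcal{T}^\vee$ and the self-duality of $Z_0$.

The target is the $\ell$-divisible group of a $G$-variety $Y$, related to $Z$ by a quasi-isogeny that is an isomorphism away from $\ell$. The quasi-isogeny $Y\rightarrow Y^\vee$ induced by $\mu$ is an isomorphism on $r$-divisible groups for every $r$, so it is an isomorphism. A positive multiple of it is a polarization, so it is a principal polarization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Apply Lemma \ref{lem:pp} to $T=T_1\oplus T_0^7$, with $T_1$ and $T_0$ as in (\ref{eq:TT}). The polarization gives $T_+(Y^\vee)\cong T_+(Y)\cong T$. By Theorem \ref{thm:formula}, the principally polarized variety $Y^\chi$ has Tate--Shafarevich group $(\ZZ/\ell^e\ZZ)^2$. We conclude by \S\ref{sec:red}.
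\end{proof}

\subsection{Remaining questions}

To realize the second shape of Poonen and Stoll over $F$, it now suffices to find one principally polarized variety over $F$ whose Tate--Shafarevich group has order $2$. Theorem \ref{thm:formula} cannot provide it, since a $G$-invariant principal polarization makes the two summands isomorphic.

The varieties of Theorem \ref{thm:main} are not simple in general, and we do not know whether every finite abelian group occurs for a simple variety. Stein's question also remains open over number fields. Our control of all primes at once rests on the free choice of a Weil polynomial in \S\ref{sec:weil}, for which we know no substitute in that setting.

\end{document}
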